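\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\bE{\mathbb E}\def\bP{\mathbb P}\def\bR{\mathbb R}\def\bN{\mathbb N}\def\bZ{\mathbb Z}
\def\fH{\mathfrak H}\def\cA{\mathcal A}\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cN{\mathcal N}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}\def\one{\mathbf 1}
\def\HS{\mathrm{HS}}\def\sk{\mathsf k}\def\oV{\overline V}
\DeclareMathOperator{\var}{var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}
\title{\Large\bf FLUCTUATIONS OF THE $p$-TH VARIATION\\ OF WEIERSTRASS BRIDGES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

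\begin{abstract}
We find the exact rate of convergence and the limiting fluctuations of the $b$-adic $p$-th variation of the fractional Wiener--Weierstra\ss\ bridge, for all values of its three parameters. If $H$ is the Hurst parameter and $K$ the roughness exponent of the Weierstra\ss\ convolution, then phase transitions occur at $H=K-1/4$, $H=K$, and $H=K+1/2$. In the four resulting phases, the rescaled error converges respectively to a normal law, almost surely to a shifted element of the second Wiener chaos, almost surely to a limit of fixed sign, and to a mixed normal law. We also obtain the limits at all three transitions, and a large deviation principle for $H\le K$ with $K\ne2H$. This settles the fluctuation problem posed by Schied and Zhang, except for large deviations on the line $K=2H$.
\end{abstract}

\noindent{\it Keywords:} Fractional Wiener--Weierstra\ss\ bridge, $p$-th variation, central and non-central limit theorems, stable convergence, large deviations\medskip

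\noindent{\it MSC 2020:} 60G22, 60F05, 60F10, 60G15, 28A80

\section{Introduction}

Fix $\alpha\in(0,1)$ and an integer $b\ge2$, and write $\{x\}$ for the fractional part of $x$. The series $\sum_n\alpha^n\phi(\{b^nt\})$ produces the Weierstra\ss\ functions from a trigonometric $\phi$ and the Takagi--van der Waerden functions from the tent map. Its $p$-th variation was computed in \cite{SZ20} for Lipschitz continuous $\phi$. Schied and Zhang \cite{SZ24} took for $\phi$ a fractional Brownian bridge $B$ with Hurst parameter $H$ and called
\begin{equation}\label{X}
X(t):=\sum_{n=0}^\infty\alpha^nB(\{b^nt\}),\qquad 0\le t\le1,
\end{equation}
the \emph{fractional Wiener--Weierstra\ss\ bridge}. Their main theorem concerns the sums
\begin{equation}\label{Vn}
V_n:=\sum_{k=0}^{b^n-1}\big|X((k+1)b^{-n})-X(kb^{-n})\big|^p,\qquad p:=\frac1{H\wedge K},\qquad K:=1\wedge(-\log_b\alpha).
\end{equation}
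By \cite[Theorem 2.3]{SZ24}, $V_n$ converges almost surely, to an explicit constant if $H<K$ and to a positive random variable $V$ if $H>K$. Further path properties were obtained in \cite{SZ26a}.

Four open questions were listed in \cite{SZ24}, and the first three were recently answered in \cite{SZ26b}. That paper shows that $V$ has a density and that, for $H=K$, both $n^{-p/2}V_n$ and a suitable $\Phi$-variation converge. All these results are of first order. The fourth question asks for the fluctuations of $V_n$ when $H\le K$, and specifically for central limit theorems and large deviation principles. To our knowledge it has remained open for every choice of parameters.

Here we determine the fluctuations in the entire parameter range, including $H>K$. The table shows the order of the relative error of $V_n$ and the type of its limit.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
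range&order of the error&limit\\\hline
$H<K-1/4$&$b^{-n/2}$&normal\\
$H=K-1/4$&$n^{1/2}b^{-n/2}$ \ (times $n$ if $\alpha b=1$)&normal\\
$K-1/4<H<K$&$b^{-2n(K-H)}$ \ (times $n$ if $\alpha b=1$)&shifted second chaos, a.s.\\
$H=K$&$1/n$&shifted second chaos, a.s.\\
$K<H<K+1/2$&$b^{-2n(H-K)}$&fixed sign, a.s.\\
$H=K+1/2$&$b^{-n}$&shifted mixed normal\\
$H>K+1/2$&$b^{-n(H-K+1/2)}$&mixed normal
\end{tabular}
\end{center}
The large deviations have a further transition at $K=2H$.

The threshold $H=K-1/4$ combines two known phenomena. For $K=1$ it is the value $H=3/4$ at which power variations of fractional Brownian motion pass from the central limit theorem of Breuer and Major \cite{BM} to the non-central one of Dobrushin, Major, and Taqqu \cite{DM,Taqqu}. For $K<1$ it is the analogue of the transition between small and large branching rates in branching Ornstein--Uhlenbeck systems; see Adamczak and Mi\l o\'s \cite{AM}. Indeed, the increments of $X$ form an autoregression on a $b$-ary tree. Neither theory applies directly, since the increments are not stationary and the innovations at all vertices of the tree come from a single path of $B$.

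The results are stated in Section \ref{results} and proved in Section \ref{proofs}. Appendix \ref{app} contains an estimate for Wiener integrals of periodic functions, which is our source of cancellation between different scales.

\section{Statement of main results}\label{results}

Let $W$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and let $\fH$ be the closed linear span of $\{W(t):0\le t\le1\}$ in $L^2(\bP)$. We consider bridges
\begin{equation}\label{kappa}
B(t)=W(t)-\kappa(t)W(1),\qquad\text{where $\kappa(1)=1$ and $\kappa(t)=\bE[W(t)\eta]$ for some $\eta\in\fH$.}
\end{equation}
That is, $\kappa$ lies in the Cameron--Martin space of $W$. The choice $\eta=W(1)$ gives the standard fractional Brownian bridge. By Lemma \ref{periodic}, every $\kappa\in C^2[0,1]$ with $\kappa(0)=0$ and $\kappa(1)=1$ is also admissible, and in particular $\kappa(t)=t$. The first-order theory in \cite{SZ24} assumes instead that $\kappa$ is H\"older continuous with an exponent larger than $H$. Remark \ref{kappa rem} shows that this assumption does not determine the fluctuations.

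Let $X$, $V_n$, $p$, and $K$ be as in \eqref{X} and \eqref{Vn}. Throughout, $N$ is a standard normal variable independent of everything else, and
$$\rho:=\alpha b^H,\qquad\lambda:=\alpha b,\qquad c_p:=\bE[|N|^p].$$
For $H\le K$ we put
$$\oV_n:=\begin{cases}(1-\rho^2)^{p/2}V_n/c_p&\text{if $H<K$,}\\ n^{-p/2}V_n/c_p&\text{if $H=K$,}\end{cases}
\qquad
t_n:=\begin{cases}b^{2n(K-H)}&\text{if $H<K$ and $\lambda\ne1$,}\\ b^{2n(K-H)}/n&\text{if $\lambda=1$,}\\ n&\text{if $H=K$.}\end{cases}$$
The first-order results of \cite{SZ24,SZ26b} then read $\oV_n\to1$. For $d\in\bN_0$, $y\in\bZ$, and even $q\ge2$, let
$$r_d(y):=\tfrac12\big(|y+1|^{2H}-|y|^{2H}-|y+1-b^d|^{2H}+|y-b^d|^{2H}\big),$$
$$\Lambda_q:=\sum_{d\in\bZ}\alpha^{q|d|}\sum_{y\in\bZ}r_{|d|}(y)^q,\qquad a_q:=\frac{p(p-2)\cdots(p-q+2)}{q!}.$$
Here $r_d(y)$ is the covariance of the increments of a two-sided fractional Brownian motion over $[0,b^d]$ and $[y,y+1]$, and the $a_q$ are the coefficients in the Hermite expansion $|x|^p/c_p=1+\sum_qa_qH_q(x)$.

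\begin{theorem}\label{main}Suppose that $H\le K$.
\begin{enumerate}
\item If $H<K-1/4$, then $b^{n/2}(\oV_n-1)\to\sigma N$ in law, where
$$\sigma^2=\sum_{q=2,4,\dots}q!\,a_q^2\,\frac{1-\rho^{2q}}{1-b\rho^{2q}}\,\Lambda_q\in(0,\infty).$$
\item If $H=K-1/4$, then $n^{-\nu/2}b^{n/2}(\oV_n-1)\to\sigma N$ in law, where $\sigma^2\in(0,\infty)$ and
$$(\nu,\sigma^2)=\begin{cases}\big(1,\ \frac12p^2(1-b^{-1})\Lambda_2\big)&\text{if $\lambda>1$,}\\[2pt]
\big(3,\ \frac1{12}(1-b^{-1})\log b\big)&\text{if $\lambda=1$,}\\[2pt]
\big(1,\ \frac14(1-\rho^4)(1-\lambda^2)^{-2}\log b\big)&\text{if $\lambda<1$.}\end{cases}$$
\item If $K-1/4<H\le K$, then $t_n(\oV_n-1)$ converges almost surely and in $L^2$ to a random variable $Q$, and $Q-\bE[Q]$ is a nonzero element of the second Wiener chaos of $W$.
\end{enumerate}
\end{theorem}

Series for $Q$ are given in \eqref{Q1} and \eqref{Q2}. In the critical case $H=K$, part (c) sharpens the limit theorems of \cite[Theorem 2.4]{SZ24} and \cite{SZ26b} to the almost sure expansion
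$$V_n=c_pn^{p/2}+c_p\big(Q+o(1)\big)n^{p/2-1}.$$

For $H>K$ we need the random digits of \cite{SZ20,SZ24}. On a separate probability space with measure $\bP_R$, let $U_1,U_2,\dots$ be independent and uniform on $\{0,\dots,b-1\}$, and let $R_j:=\sum_{i=1}^jU_ib^{i-1}$. Define
$$Z:=\sum_{j=1}^\infty\alpha^{-j}\Big(B\big((R_j+1)b^{-j}\big)-B\big(R_jb^{-j}\big)\Big),\qquad V:=\bE_R[|Z|^p],\qquad\Theta:=\frac{p(p-1)}{2(\rho^2-1)}\bE_R[|Z|^{p-2}].$$
Then $V$ is the limit of $V_n$ found in \cite{SZ24}. We say that $\xi_n\to\xi$ \emph{stably} if $(\xi_n,Y)\to(\xi,Y)$ in law for every $W$-measurable random variable $Y$.

\begin{theorem}\label{super}Suppose that $H>K$. Then $0<\Theta<\infty$ almost surely, and the following hold.
\begin{enumerate}
\item If $H<K+1/2$, then $b^{2n(H-K)}(V-V_n)\to\Theta$ almost surely and in $L^1$.
\item If $H=K+1/2$, then $b^n(V-V_n)\to\Theta+\Sigma N$ stably.
\item If $H>K+1/2$, then $b^{n(H-K+1/2)}(V-V_n)\to\Sigma N$ stably.
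\end{enumerate}
The $W$-measurable random variable $\Sigma$ is given by \eqref{Sigma} and satisfies $0<\Sigma<\infty$ almost surely.
\end{theorem}

We turn to large deviations in the range $H\le K$, where the first-order limit is deterministic.

\begin{theorem}\label{ldp}Suppose that $H\le K$ and $K\ne2H$. Then $(\oV_n)$ satisfies a large deviation principle with a good rate function $\cI$ that is infinite on $(-\infty,1)$ and takes values in $(0,\infty)$ on $(1,\infty)$.
\begin{enumerate}
\item If $K>2H$, the speed is $\vartheta_n^{-2}$, where $\vartheta_n$ is the operator norm in \eqref{vartheta}. It lies between two positive multiples of $b^{2nH}$, and $\cI(x)=\frac12(c_p(x-1))^{2H}$ for $x\ge1$.
\item If $K<2H$, the speed is $t_n$ and
$$\cI(x)=\inf\big\{\tfrac12\bE[h^2]:h\in\fH,\ \bE[|N+\zeta(h)|^p]=c_px\big\},$$
where the random variables $\zeta(h)$ are those of Lemma \ref{zeta}.
\end{enumerate}
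\end{theorem}

\begin{remark}\label{kappa rem}
Theorem \ref{main} is false if $\kappa$ is only assumed to be H\"older continuous with an exponent $\tau>H$. Take $H=1/2<K$ and $\tau\in(1/2,1)$. Let $f$ be a $\tau$-H\"older function that vanishes near $0$ and $1$ and whose sum of squared increments at level $n$ is eventually at least $cb^{-n(2\tau-1)}$, where $c>0$. By \cite[Appendix A]{SZ24}, a Takagi--van der Waerden function with parameter $b^{-\tau}$, rescaled to a $b$-adic interval, will do. For small $\delta>0$, the function $\kappa(t)=t-\delta(f(t)-\alpha f(\{bt\}))$ maps $[0,1]$ into itself. It yields $X=X^\circ+\delta W(1)f$, where $X^\circ$ is built from the standard Brownian bridge. Since $X^\circ$ is symmetric and independent of $W(1)$, we have $V_n-V_n^\circ\ge c\delta^2b^{-n(2\tau-1)}$ with probability at least $\frac12\bP(|W(1)|\ge1)$. If $\tau$ is close to $1/2$, the rescaled sequences in Theorem \ref{main} are therefore not tight.
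\end{remark}

\paragraph{Outlook and some open questions.}
We do not prove a large deviation principle on the line $K=2H$. There the two mechanisms behind Theorem \ref{ldp}, a few very large increments and a macroscopic shift of $W$, appear to have comparable cost. Also, our results concern the variation over $[0,1]$. It would be interesting to have functional versions for the variation over $[0,t]$.

\section{Proofs}\label{proofs}

We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and norm of $\fH$, and $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms of maps between Hilbert spaces. The norm of $L^q(\bP)$ is $\|\cdot\|_q$. We let $R'$ be an independent copy of $R=(R_j)$. The expectation $\bE_R$ and the $L^q$-norm $|\cdot|_q$ refer to $(R,R')$, and $E_i$ is conditional expectation given $R_i$. The constants $L<\infty$ and $\eps>0$ depend only on $\alpha,b,H,\kappa$ and may change from line to line.

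For a step function $f$ on $[0,1]$, let $W(f):=\int f\,dW$ and $B(f):=\int f\,dB$. By \eqref{kappa}, $B(f)=PW(f)$ for the bounded operator $Px:=x-\<x,\eta\>W(1)$ on $\fH$. We have $PW(1)=0$ and
\begin{equation}\label{rank2}
\<Px,Py\>-\<x,y\>=\<x,\eta\>\<y,\eta\>-\<x,\eta\>\<y,W(1)\>-\<x,W(1)\>\<y,\eta\>.
\end{equation}
Let $I_j:=[R_jb^{-j},(R_j+1)b^{-j})$ and define the following $\fH$-valued functions of $R$:
$$w_j:=b^{jH}W(\one_{I_j}),\qquad e_j:=Pw_j,\qquad Z_n:=\sum_{j=1}^n\rho^{-j}e_j.$$
Then $\|w_j\|=1$, $\|e_j\|\le L$, and $\bE_R[e_j]=0$. Since $R_j=R_n\bmod b^j$ and $B(0)=B(1)$, the increment of $X$ over $I_n$ is $\alpha^nZ_n$. This gives the representation from \cite{SZ24},
\begin{equation}\label{rep}
V_n=(\alpha^pb)^n\,\bE_R[|Z_n|^p].
\end{equation}

\subsection{Covariance estimates}

Define $A_j^0,A_j:\fH\to L^2(\bP_R)$ by $A_j^0h:=\<w_j,h\>$ and $A_jh:=\<e_j,h\>$. Thus $A_j=A_j^0P^*$ and $A_j^*F=\bE_R[Fe_j]$. A function $F$ of $R_i$ corresponds to the step function $f(t)=F(\lfloor b^it\rfloor)$. Viewed as a function of $R_j$ for $j\ge i$, it corresponds to $T^{j-i}f$, where $Tf(t):=f(\{bt\})$. Hence
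\begin{equation}\label{adjoint}
A_j^{0*}F=b^{j(H-1)}W(T^{j-i}f).
\end{equation}
Put
$$\gamma:=\frac12\wedge(1-H),\qquad\beta:=\frac18\wedge\frac{3\gamma}4,\qquad v_j:=\begin{cases}b^{-j/2}&\text{if $H<3/4$,}\\ \sqrt j\,b^{-j/2}&\text{if $H=3/4$,}\\ b^{-2\gamma j}&\text{if $H>3/4$,}\end{cases}$$
and note that $b^{-2\gamma j}\le v_j\le Lb^{-2\beta j}$.

\begin{lemma}\label{operators}For $i\le j$, $h\in\fH$, and every function $F$ of $R_i$,
\begin{gather}
|A_j^0h|_2\le Lb^{-\gamma j}\|h\|,\qquad|A_j^0h|_4\le Lb^{-\beta j}\|h\|,\label{op1}\\
\|A_j^{0*}(F-\bE_R[F])\|+\|A_j^*F\|\le Lb^{-(j-i)/2}\|A_i^{0*}F\|,\label{op2}\\
\|A_j^*A_i\|\le Lb^{-2\gamma i-(j-i)/2},\qquad\|A_j^*A_i\|_\HS\le Lv_ib^{-(j-i)/2}.\label{op3}
\end{gather}
\end{lemma}

\begin{proof}
The operator $A_j^0A_j^{0*}$ has the kernel $r_0(R_j-R_j')$. We have $|r_0(y)|\le L(1+|y|)^{2H-2}$, and $r_0(y)=0$ for $y\ne0$ if $H=1/2$. By Young's inequality, its norm on $L^2$ is at most $b^{-j}\sum_{|y|<b^j}|r_0(y)|\le Lb^{-2\gamma j}$. Its norm from $L^{4/3}$ to $L^4$ and its Hilbert--Schmidt norm are both at most $(b^{-j}\sum_{|y|<b^j}r_0(y)^2)^{1/2}\le Lv_j$. This proves \eqref{op1}.

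The bound \eqref{op2} follows from \eqref{adjoint}, Lemma \ref{periodic} (b) with $\ell=b^{j-i}$, and $A_j^*F=PA_j^{0*}(F-\bE_R[F])$. Taking $F=A_ih$ gives $\|A_j^*A_ih\|\le Lb^{-(j-i)/2}\|A_i^{0*}A_i^0P^*h\|$, and \eqref{op3} follows.
\end{proof}

For $H>1/2$, let $\sk(x):=H(2H-1)|x|^{2H-2}$, so that $\<W(f),W(g)\>=\iint f(s)g(t)\sk(s-t)\,ds\,dt$. If $x$ and $y$ are random variables in $[-1,1]$ that are each uniform modulo $1$, then
\begin{equation}\label{coupling}
|x-y|\le\delta\quad\text{implies}\quad\bE\big[|\sk(x)-\sk(y)|\big]\le L\delta^{2H-1}.
\end{equation}
Indeed, both have densities bounded by one. On $\{|x|\le2\delta\}$ we estimate the two terms separately, and elsewhere their difference is at most $L\delta|x|^{2H-3}$.

Now let
$$\Gamma_{ij}:=\<e_i(R),e_j(R')\>,\qquad D_{ij}:=\<e_i(R),e_j(R)\>-\one_{\{i=j\}},$$
and define $\Gamma^0_{ij}$ and $D^0_{ij}$ in the same way with $w$ in place of $e$. All these functions are bounded by $L$. The congruence used in the next proof is taken from \cite[Section 3.2]{SZ24}. Estimates related to \eqref{cov1} appear there and in \cite{SZ26b}.

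\begin{lemma}\label{covariances}For $i\le j$,
\begin{gather}
|\Gamma_{ij}|_1+|D_{ij}|_1\le Lb^{-\gamma(i+j)},\qquad|\Gamma_{ij}|_2\le Lv_ib^{-\gamma(j-i)},\qquad|\Gamma_{ij}|_4+|D_{ij}|_2\le Lb^{-\beta(i+j)},\label{cov1}\\
|E_iD_{ij}|_1\le Lb^{-2\gamma i-(j-i)/2}.\label{cov2}
\end{gather}
\end{lemma}

\begin{proof}
Let $d:=j-i$. By \eqref{rank2} and \eqref{op1},
\begin{equation}\label{bridge error}
|\Gamma_{ij}-\Gamma_{ij}^0|_2+|D_{ij}-D_{ij}^0|_1\le Lb^{-\gamma(i+j)},\qquad|\Gamma_{ij}-\Gamma_{ij}^0|_4+|D_{ij}-D_{ij}^0|_2\le Lb^{-\beta(i+j)}.
\end{equation}
So it suffices to prove \eqref{cov1} for $\Gamma^0$ and $D^0$. We have $D^0_{ii}=0$ and
\begin{equation}\label{Gamma0}
\Gamma_{ij}^0=b^{-dH}r_d(R_j'-b^dR_i),\qquad D_{ij}^0=b^{-dH}r_d(R_j-b^dR_i)\quad(d\ge1).
\end{equation}
Both arguments lie in $(-b^j,b^j)$ and are uniform modulo $b^j$. For the second, this holds because it is congruent to $(1-b^d)R_j$. Thus the $q$-th absolute moments of $\Gamma^0_{ij}$ and $D^0_{ij}$ are at most
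$$m_q:=b^{-j-qdH}\sum_{|y|<b^j}|r_d(y)|^q.$$
If $H\le1/2$, then $|r_d|\le1$. Moreover, $t\mapsto|t|^{2H}-|t-b^d|^{2H}$ is bounded by $b^{2dH}$ and has three intervals of monotonicity, so $\sum_y|r_d(y)|\le Lb^{2dH}$. Therefore $m_q\le Lb^{-j+(2-q)dH}$. If $H>1/2$, then $r_d(y)=\sum_{u=0}^{b^d-1}r_0(y-u)$ gives $|r_d(y)|\le Lb^d(b^d+|y|)^{-2\gamma}$, and so $m_q\le Lb^{-\gamma qd-i}\sum_{k=1}^{b^i}k^{-2\gamma q}$. In both cases, $q=1,2,4$ yields \eqref{cov1}.

For $H\le1/2$ or $d=0$, \eqref{cov2} is contained in \eqref{cov1}. Otherwise, $E_iD_{ij}=\<Pw_i,Px\>$ with $x:=E_iw_j-\bE_R[w_j]$. By \eqref{op1}, \eqref{op2}, and duality, $|\<x,h\>|_2\le Lb^{-\gamma i-d/2}\|h\|$. In view of \eqref{rank2}, it remains to bound $|\<w_i,x\>|_1$.

Given $R$, choose independent uniform points $s\in I_i$, $t\in I_j$, and $t'$ in the $b$-adic interval of length $b^{-d}$ that contains $I_j$. That interval is determined by $U_{i+1},\dots,U_j$, so $t'$ is uniform on $[0,1]$ and independent of $(R_i,s)$. Hence
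$$\<w_i,x\>=b^{-\gamma(i+j)}E_i[\sk(s-t)-\sk(s-t')].$$
The congruence above shows that $s-t$ is uniform modulo $1$. So is $s-t'$, and $|t-t'|\le b^{-d}$. Now \eqref{coupling} gives $|\<w_i,x\>|_1\le Lb^{-\gamma(i+j)-d(2H-1)}=Lb^{-2\gamma i-dH}$.
\end{proof}

\subsection{Reduction to the quadratic variation}

Let $H\le K$. Put $s_n^2:=\rho^{-2n}/(1-\rho^2)$ and $c_0:=1/(1-\rho^2)$ if $H<K$, and $s_n^2:=n$ and $c_0:=0$ if $H=K$. In both cases, $s_n^2=c_0+\sum_{j\le n}\rho^{-2j}$. Define
$$G_n:=Z_n/s_n,\qquad\tau_n:=\|G_n\|,\qquad D_n:=\tau_n^2-1,\qquad\Gamma_n:=\<G_n(R),G_n(R')\>,\qquad\cA_nh:=\<G_n,h\>.$$
By \eqref{rep}, $\oV_n=\bE_R[|G_n|^p]/c_p$. Moreover,
$$s_n^2D_n=\sum_{i,j\le n}\rho^{-i-j}D_{ij}-c_0,\qquad s_n^2\Gamma_n=\sum_{i,j\le n}\rho^{-i-j}\Gamma_{ij}.$$
With $\theta_n(x):=s_n^{-2}(\sum_{j=1}^n\rho^{-j}b^{-xj})^2$, the bounds \eqref{cov1} give
\begin{equation}\label{Dn}
|D_n|_1\le L\theta_n(\gamma),\qquad|D_n|_2+|\Gamma_n|_4\le L\theta_n(\beta).
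\end{equation}
If $H<K$, then $D_n$ and $\Gamma_n$ are uniformly bounded and $\theta_n(x)\le n^2(\rho\vee b^{-x})^{2n}$. If $H=K$, then $\theta_n(\beta)$ is of exact order $1/n$, and $nD_n$ is bounded in $L^q(\bP_R)$ for every finite $q$, by \eqref{cov1} and $|D_{ij}|\le L$.

Let $\cG:=\{|D_n|\le1/2\}$. Expanding $|G_n|^p$ in Hermite polynomials on $\cG$, we obtain
\begin{equation}\label{chaos}
\Big\|\oV_n-\bE_R[\tau_n^p]-\sum_{q=2,4,\dots}a_qF_{n,q}\Big\|_2\le L\,\bE_R[\tau_n^p\one_{\cG^c}],\qquad F_{n,q}:=\bE_R\big[\one_\cG\tau_n^pH_q(G_n/\tau_n)\big].
\end{equation}
The variable $F_{n,q}$ belongs to the $q$-th Wiener chaos. If a prime denotes evaluation at $R'$, then
\begin{equation}\label{chaos var}
\|F_{n,q}\|_2^2=q!\,\bE_R\big[\one_\cG\one_\cG'(\tau_n\tau_n')^{p-q}\Gamma_n^q\big]\le Lq!\,|\Gamma_n|_k^k\qquad\text{for $k\in\{2,4\}$ and $q\ge k$,}
\end{equation}
because $|\Gamma_n|\le\tau_n\tau_n'$. Note also that $\sum_qq!a_q^2<\infty$ and $a_2=p/2$.

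\begin{lemma}\label{reduction}We have $\big\|\oV_n-1-\frac p2(\bE_R[G_n^2]-1)\big\|_2\le L\theta_n(\beta)^2$.
\end{lemma}

\begin{proof}
Pointwise, $|\tau_n^p-1-\frac p2D_n|+\tau_n^p\one_{\cG^c}\le LD_n^2(1+|D_n|)^p$. By \eqref{Dn} and the comments after it, the right-hand side has mean at most $L\theta_n(\beta)^2$. By \eqref{chaos var}, the terms with $q\ge4$ in \eqref{chaos} have total norm at most $L|\Gamma_n|_4^2$.

Finally, $\chi:=\one_\cG\tau_n^{p-2}-1$ satisfies $|\chi|\le L|D_n|$, so that
$$\big\|F_{n,2}-\bE_R[G_n^2-\tau_n^2]\big\|_2^2=2\bE_R[\chi\chi'\Gamma_n^2]\le2|\chi|_2^2|\Gamma_n|_4^2\le L\theta_n(\beta)^4.$$
Since $\bE_R[G_n^2]-1=\bE_R[D_n]+\bE_R[G_n^2-\tau_n^2]$, the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main} (a) and (b)}

In case (a) we have $H<3/4$ and $\rho<b^{-1/4}$. In case (b), either $\lambda>1$, $H<3/4$, and $\rho=b^{-1/4}$, or else $\lambda\le1$, $H=3/4$, and $\rho=\lambda b^{-1/4}$.

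\subsubsection{Convergence of the variance}

\begin{lemma}\label{products}Let $H<3/4$ and $q\ge2$. Fix $m_a,m_a'\in\bN_0$ for $a=1,\dots,q$, and let $\mu$ be the smallest of these $2q$ numbers. Then
$$\lim_{n\uparrow\infty}b^n\bE_R\Big[\prod_{a=1}^q\Gamma_{n-m_a,n-m_a'}\Big]=b^{\mu-q|d|H}\sum_{y\in\bZ}r_{|d|}(y)^q$$
if all differences $m_a-m_a'$ are equal to the same $d$. Otherwise the limit is zero.
\end{lemma}

\begin{proof}
Consider one factor $\Gamma_{ij}$ with $i=n-m$, $j=n-m'$, and $d=m-m'\ge0$. For $d<0$, exchange the roles of $R$ and $R'$. For $M\in\bN$, let
$$\widetilde\Gamma_{ij}:=b^{-dH}\sum_{|y|\le M}r_d(y)\one_{\{R_n'-b^dR_n\equiv y\bmod b^j\}}.$$
Compare this with \eqref{Gamma0}, noting that $R_n'-b^dR_n\equiv R_j'-b^dR_i\bmod b^j$. The event that $R_j'-b^dR_i=y\pm b^j$ for some $|y|\le M$ involves a bounded number of pairs $(R_i,R_j')$ and so has probability $O(b^{-2n})$. Using \eqref{bridge error} and $\gamma>1/4$, we get
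$$\limsup_nb^n|\Gamma_{ij}-\widetilde\Gamma_{ij}|_2^2\le b^{m'}\sum_{|y|>M}r_d(y)^2.$$
The right-hand side tends to zero as $M\uparrow\infty$, since $H<3/4$. For large $n$, all factors $\Gamma$ and $\widetilde\Gamma$ are bounded and have $L^2$-norm $O(b^{-n/2})$, with constants independent of $M$. As $q\ge2$, it therefore suffices to compute the limit for $\widetilde\Gamma$ and then let $M\uparrow\infty$.

If all differences agree and $n$ is large, then $q$ congruences, one from each factor, are compatible only if their values $y$ coincide. In that case they hold with probability $b^{\mu-n}$.

In general, each congruence prescribes $b^{m'}R_n'-b^mR_n$ modulo $b^n$. Two such linear forms with different values of $m-m'$ have a nonzero determinant $\Delta$. They then determine $\Delta R_n$ and $\Delta R_n'$ modulo $b^n$, so the probability is at most $\Delta^2b^{-2n}$.
\end{proof}

\begin{proposition}\label{variance}In case {\rm(a)}, $b^n\bE_R[\Gamma_n^q]\to\frac{1-\rho^{2q}}{1-b\rho^{2q}}\Lambda_q<\infty$ for every even $q\ge2$. In case {\rm(b)}, $\frac12p^2n^{-\nu}b^n\bE_R[\Gamma_n^2]\to\sigma^2<\infty$.
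\end{proposition}

\begin{proof}
In case (a), expand the $q$-th power of $\Gamma_n=(1-\rho^2)\sum_{0\le m,m'<n}\rho^{m+m'}\Gamma_{n-m,n-m'}$. In each product, bound two factors by $|\Gamma_{ij}|_2\le Lb^{-(i+j)/4}$ and the others by $L$. Since $\rho<b^{-1/4}$, dominated convergence applies, and Lemma \ref{products} gives the finite limit
$$\Lambda_q(1-\rho^2)^q\sum_{\mu_1,\dots,\mu_q\ge0}\rho^{2(\mu_1+\dots+\mu_q)}b^{\min_a\mu_a}=\Lambda_q\frac{1-\rho^{2q}}{1-b\rho^{2q}}.$$
The identity holds because a minimum of independent geometric variables is geometric.

In case (b), write
\begin{equation}\label{four sum}
b^n\bE_R[\Gamma_n^2]=(1-\rho^2)^2\sum_{i,i',j,j'\le n}(\rho b^{1/4})^{4n-i-i'-j-j'}\,\Upsilon,\qquad\Upsilon:=b^{(i+i'+j+j')/4}\bE_R[\Gamma_{ii'}\Gamma_{jj'}].
\end{equation}
Put $l:=j-i$, $l':=j'-i'$, and $d:=i'-i$. The expectation in $\Upsilon$ is the Hilbert--Schmidt inner product of $A_j^*A_i$ and $A_{j'}^*A_{i'}$. Hence
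\begin{equation}\label{two bounds}
|\bE_R[\Gamma_{ii'}\Gamma_{jj'}]|\le\min\big\{|\Gamma_{ii'}|_2|\Gamma_{jj'}|_2,\ \|A_j^*A_i\|_\HS\|A_{j'}^*A_{i'}\|_\HS\big\}.
\end{equation}

Suppose first that $\lambda>1$. Taking the geometric mean of these two bounds and using \eqref{cov1} and \eqref{op3}, we get $|\Upsilon|\le Lb^{-\eps(|d|+|l|+|l'|)}$. For fixed $d,l,l'$ and $i\uparrow\infty$, Lemma \ref{products} yields
$$\Upsilon\longrightarrow\one_{\{l=l'\}}b^{-(|l|+|d|)/2-2|d|H}\sum_yr_{|d|}(y)^2=\one_{\{l=l'\}}\rho^{2|l|}\alpha^{2|d|}\sum_yr_{|d|}(y)^2.$$
Since $(1-\rho^2)^2\sum_l\rho^{2|l|}=1-\rho^4$, dominated convergence gives $n^{-1}b^n\bE_R[\Gamma_n^2]\to(1-b^{-1})\Lambda_2<\infty$.

Now let $\lambda\le1$, so that $H=3/4$ and $\sk(x)=\frac38|x|^{-1/2}$. The second bound in \eqref{two bounds} gives $|\Upsilon|\le Lnb^{-(|l|+|l'|)/4}$. We claim that for fixed $l,l'$, uniformly in $i,i'$,
\begin{equation}\label{log}
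\Upsilon=\one_{\{l=l'\}}\tfrac9{32}b^{-|l|/2}(i\wedge i')\log b+O(\sqrt n).
\end{equation}
Choose a uniform point $x\in I_n$ and let $x_i:=\{b^{n-i}x\}\in I_i$. Define $x'$ and $x'_{i'}$ in the same way from $R'$. Then $(x_i,x'_{i'})$ is uniform on the unit square, and $b^{(i+i')/4}\Gamma^0_{ii'}$ is the average of $\sk(s-t)$ over $I_i\times I'_{i'}$. With $\delta:=b^{-(i\wedge i')}$ and $z:=x_i-x'_{i'}$, this average differs from $\frac38(|z|+\delta)^{-1/2}$ by at most $L\delta(|z|+\delta)^{-3/2}$, which is bounded in $L^2$. Replacing $|z|$ by $\operatorname{dist}(z,\bZ)$ causes an error of at most $(1-|z|)^{-1/2}$, which is also in $L^2$. Together with \eqref{bridge error}, this shows that
$$\big|b^{(i+i')/4}\Gamma_{ii'}-\tfrac38\omega_{i\wedge i'}(x_i-x'_{i'})\big|_2\le L,\qquad\text{where }\omega_m(z):=(\operatorname{dist}(z,\bZ)+b^{-m})^{-1/2}.$$
Since $\int_0^1\omega_m^2=2m\log b+O(1)$, it follows that
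$$\Upsilon=\tfrac9{64}\bE_R\big[\omega_{i\wedge i'}(x_i-x'_{i'})\,\omega_{j\wedge j'}(x_j-x'_{j'})\big]+O(\sqrt n).$$
If $l\ne l'$, the two arguments are, modulo $1$, linearly independent integer forms in $(x,x')$. They are thus independent and uniform modulo $1$, and the expectation is bounded. If $l=l'$, we may assume $l\ge0$ by symmetry. With $m=i\wedge i'$, the expectation then equals
$$\int_{-1/2}^{1/2}\omega_m(b^lz)\omega_{m+l}(z)\,dz=2b^{-l/2}m\log b+O(1),$$
because $\omega_m(b^lz)=b^{-l/2}\omega_{m+l}(z)$ for $|z|\le b^{-l}/2$, and $\omega_{m+l}$ is bounded elsewhere. This proves \eqref{log}.

Insert \eqref{log} into \eqref{four sum} and use dominated convergence. For $\lambda<1$ we find
$$n^{-1}b^n\bE_R[\Gamma_n^2]\longrightarrow\tfrac9{32}(\log b)(1-\rho^2)^2\sum_{l\in\bZ}\lambda^{2|l|}b^{-|l|/2}\sum_{m,m'\ge0}\lambda^{2m+2m'}=\frac{9(1-\rho^4)\log b}{32(1-\lambda^2)^2}.$$
For $\lambda=1$, the relation $\sum_{i,i'\le n}i\wedge i'\sim n^3/3$ gives $n^{-3}b^n\bE_R[\Gamma_n^2]\to\frac3{32}(1-b^{-1})\log b$. It remains to multiply by $p^2/2=8/9$.
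\end{proof}

\subsubsection{Asymptotic normality}

By \eqref{op3} and \eqref{cov2},
\begin{equation}\label{small}
\|\cA_n\|^2+|\bE_R[D_n]|\le L\sum_{i\le j\le n}\rho^{2n-i-j}b^{-\gamma(i+j)-(\frac12-\gamma)(j-i)}=\begin{cases}o(b^{-n/2})&\text{in case (a),}\\ O(b^{-n/2})&\text{in case (b), $\lambda\ne1$,}\\ O(nb^{-n/2})&\text{in case (b), $\lambda=1$.}\end{cases}
\end{equation}
Indeed, $\rho$ and $b^{-\gamma}$ are at most $b^{-1/4}$, and in the three cases none, one, or both of them attain this value. In the last case, $\frac12-\gamma=\frac14$.

\begin{proof}[Proof of Theorem \ref{main} {\rm(b)}]
Let $\delta_n:=n^{\nu/2}b^{-n/2}$. Here $\beta=1/8$ and $\theta_n(\beta)^2=O(b^{-n/2})$. By Lemma \ref{reduction} and \eqref{small}, $\oV_n-1=\frac p2\bE_R[G_n^2-\tau_n^2]+o(\delta_n)$ in $L^2$. The variable $\bE_R[G_n^2-\tau_n^2]$ has the form $\sum_k\mu_k(N_k^2-1)$, with independent standard normal $N_k$ and the eigenvalues $\mu_k$ of $\cA_n^*\cA_n$. We have $\sum_k\mu_k^2=\bE_R[\Gamma_n^2]$, and $\max_k\mu_k=o(\delta_n)$ by \eqref{small}. Proposition \ref{variance} and Lyapunov's theorem finish the proof.
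\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(a)}]
Since $\tau_n$ is bounded and $|D_n|_1=o(b^{-n/2})$ by \eqref{Dn}, the expansion \eqref{chaos} gives $\oV_n-1=\sum_qa_qF_{n,q}+o(b^{-n/2})$ in $L^2$. We apply \cite[Theorem 6.3.1]{NP}. It states that a sequence of centered chaos expansions converges in law to $N(0,\sum_q\sigma_q^2)$ if the variance of the $q$-th component tends to $\sigma_q^2$ with $\sum_q\sigma_q^2<\infty$, the tails of the expansions are uniformly small in $L^2$, and all contractions $f\otimes_rf$, $1\le r<q$, of the $q$-th kernel tend to zero.

The tail and summability conditions follow from \eqref{chaos var} and $|\Gamma_n|_2^2\le Lb^{-n}$. Next, the mean of $\Gamma_n^2$ over $R'$ is at most $\|\cA_n\|^2\tau_n^2$. For fixed $q$, \eqref{chaos var} and \eqref{small} therefore give
$$\|F_{n,q}\|_2^2-q!\,\bE_R[\Gamma_n^q]=O\big(\bE_R[|D_n|\Gamma_n^2]\big)=O\big(|D_n|_1\|\cA_n\|^2\big)=o(b^{-n}).$$
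Proposition \ref{variance} now identifies the limiting variances. Their sum is positive since $\Lambda_2\ge1$.

Finally, let $C$ be the correlation matrix of the variables $G_n$, indexed by the values of $R_n$ in $\cG$, and let $\pi$ be the diagonal matrix with entries $b^{-n}\tau_n^p$. Write $C^{\circ r}$ for the entrywise power. Schur's inequality gives $\|C^{\circ r}\|\le\|C\|$, and clearly $\|C^{\circ r}\|_\HS\le\|C\|_\HS$. Hence the kernel $f$ of $F_{n,q}$ satisfies
$$\|f\otimes_rf\|^2=\operatorname{tr}\big((\pi C^{\circ r}\pi C^{\circ(q-r)})^2\big)\le Lb^{-4n}\|C\|^2\|C\|_\HS^2\le L\|\cA_n\|^4|\Gamma_n|_2^2=o(b^{-2n}).$$
This is the contraction condition for $b^{n/2}f$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (c)}

We first record a representation that is valid for all $H>1/2$. The map $f\mapsto W(f)$ extends to a bounded operator $J_0^*:L^2[0,1]\to\fH$, and $J_0J_0^*$ has the kernel $\sk(s-t)$. Let $J:=J_0P^*$, so that $J^*f=B(f)$, and let $\Pi_i$ average over the $b$-adic intervals of length $b^{-i}$. Identifying functions of $R_n$ with step functions, we have for $i\le j\le n$,
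\begin{equation}\label{J}
b^{\gamma j}A_j=T^{n-j}\Pi_jJ=\Pi_nT^{n-j}J,\qquad b^{\gamma(i+j)}A_j^*A_i=J^*T^{j-i}\Pi_iJ,
\end{equation}
and likewise for $A^0$ and $J_0$. The kernel of $(1-\Pi_i)J_0J_0^*$ is dominated by $b^i\int_{|u|\le b^{-i}}|\sk(s-t)-\sk(s-t+u)|\,du$. As a function of $s-t$, this has norm $O(b^{-\eps i})$ in $L^1[-1,1]$, and also in $L^2[-1,1]$ if $H>3/4$. With the Schatten norm $\|S\|_{(4)}:=\|SS^*\|_\HS^{1/2}$, we conclude that
\begin{equation}\label{Pi}
\|(1-\Pi_i)J_0\|\le Lb^{-\eps i}\quad\text{if }H>\tfrac12,\qquad\|J_0\|_{(4)}\le L\ \text{ and }\ \|(1-\Pi_i)J_0\|_{(4)}\le Lb^{-\eps i}\quad\text{if }H>\tfrac34.
\end{equation}

For any $H$, let $h_*\in\fH$ be the element that Lemma \ref{periodic} (a) associates with $\cos(2\pi t)$. Then $\<B(t),h_*\>=\sin(2\pi t)/(2\pi)$, so $A_jh_*$ is a linear combination of $\exp(\pm2\pi\mathrm iR_jb^{-j})$. Hence the $A_jh_*$ are martingale differences under $\bP_R$, and $A_2h_*\ne0$. For $H>1/2$ we have $Jh_*=\cos(2\pi\cdot)$, and the functions $T^lJh_*$ are orthogonal.

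\begin{proof}[Proof of Theorem \ref{main} {\rm(c)}]
If $H<K$, then $\rho\le b^{-(K-H)}$ and $2\beta>K-H$, so $t_n\theta_n(\beta)^2$ decays geometrically. If $H=K$, it is $O(1/n)$. In both cases it is square summable. So the error in Lemma \ref{reduction}, multiplied by $t_n$, tends to zero almost surely and in $L^2$. It remains to study
$$t_n\big(\bE_R[G_n^2]-1\big)=\frac{t_n}{s_n^2}\Big(\sum_{i,j\le n}\rho^{-i-j}Y_{ij}-c_0\Big),\qquad Y_{ij}:=\bE_R[e_ie_j]-\one_{\{i=j\}}.$$
The variable $Y_{ij}$ is the sum of its mean $\bE_R[D_{ij}]$ and the element of the second chaos whose kernel is the symmetrization of $A_j^*A_i$. By \eqref{op3} and \eqref{cov2},
\begin{equation}\label{Y}
\|Y_{ij}\|_2\le Lv_ib^{-(j-i)/2}\le L(v_iv_j)^{1/2}\qquad\text{for $i\le j$.}
\end{equation}

Let $\lambda>1$. Then $K-H<\frac14\wedge(1-H)$, so $\sum_j\rho^{-j}v_j^{1/2}<\infty$. Also, $t_n/s_n^2$ is constant. We obtain convergence, almost surely and in $L^2$, to
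\begin{equation}\label{Q1}
Q=\frac{pt_1}{2s_1^2}\Big(\sum_{i,j=1}^\infty\rho^{-i-j}Y_{ij}-c_0\Big).
\end{equation}
The kernel $\sum_{i,j}\rho^{-i-j}A_j^*A_i$ is nonzero, since its quadratic form at $h_*$ is $\sum_j\rho^{-2j}|A_jh_*|_2^2>0$.

Let $\lambda\le1$. Then $H>3/4$ and $\rho^{-i-j}Y_{ij}=\lambda^{-i-j}\widetilde Y_{ij}$, where $\widetilde Y_{ij}:=b^{\gamma(i+j)}Y_{ij}$. We claim that there are random variables $\Xi_l$ with
\begin{equation}\label{Xi}
\|\widetilde Y_{i,i+l}-\Xi_l\|_2\le Lb^{-\eps i}\qquad\text{for all $i\ge1$ and $l\ge0$.}
\end{equation}
By \eqref{J} and \eqref{Pi}, the kernels converge at this rate to $J^*T^lJ$, since
$$\|J^*T^l(1-\Pi_i)J\|_\HS\le\|J\|_{(4)}\|(1-\Pi_i)J\|_{(4)}.$$
As for the means, the corrections \eqref{rank2} contribute terms $\pm\int(T^l\Pi_iJ_0h)(J_0h')$ with $h,h'\in\{\eta,W(1)\}$, and these converge at the required rate by \eqref{Pi}. The contribution of $D^0_{i,i+l}$ is zero for $l=0$. For $l\ge1$ it is $\bE_R[\sk(s-t)]$, with $s\in I_i$ and $t\in I_{i+l}$ as in the proof of Lemma \ref{covariances}. The point $\{b^lt\}$ also lies in $I_i$, and $\{b^lt\}-t$ is uniform modulo $1$. By \eqref{coupling}, this contribution is within $Lb^{-i(2H-1)}$ of $\int_0^1\sk(\{b^lt\}-t)\,dt$. This proves \eqref{Xi}.

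By \eqref{Y} we also have $\|\widetilde Y_{i,i+l}\|_2\le Lb^{-l/4}$, and the same bound holds for $\Xi_l$. Combined with \eqref{Xi}, this gives $\sum_{i,j}\|\widetilde Y_{ij}-\Xi_{|i-j|}\|_2<\infty$. Now $t_n/s_n^2$ equals $(1-\rho^2)\lambda^{2n}$ for $\lambda<1$ and $(1-\rho^2)/n$ for $\lambda=1$. So we may replace $\widetilde Y_{ij}$ by $\Xi_{|i-j|}$, and we get convergence, almost surely and in $L^2$, to
\begin{equation}\label{Q2}
Q=\frac{p(1-\rho^2)}{2(1-\lambda^2)}\sum_{l\in\bZ}\lambda^{|l|}\Xi_{|l|}\quad(\lambda<1),\qquad Q=\frac{p(1-\rho^2)}2\sum_{l\in\bZ}\Xi_{|l|}\quad(\lambda=1).
\end{equation}
The quadratic form of $\sum_l\lambda^{|l|}J^*T^{|l|}J$ takes the value $1/2$ at $h_*$. Hence $Q$ is not constant.
\end{proof}

\subsection{Proof of Theorem \ref{super}}

Here $\rho=b^{H-K}>1$, $\lambda>1$, and $V_n=\bE_R[|Z_n|^p]$. We have $\|Z-Z_n\|\le L\rho^{-n}$ uniformly in $R$, so $V_n\to V$ in $L^1$.

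As in \cite[Lemma 3.1]{SZ24}, $\|Z\|>0$ for every sequence of digits. In our setting this is seen as follows. We have $Z_n=B(f_n)$, where $f_n=\sum_{j\le n}\alpha^{-j}\one_{I_j}$ converges in $L^1[0,1]$ to an essentially unbounded function $f$. If $Z=0$, then Lemma \ref{periodic} (a) gives $\int f\varphi=\lim_n\<Z_n,h_\varphi\>=0$ for all $\varphi\in C^1[0,1]$ with $\int\varphi=0$. So $f$ would be constant, a contradiction.

Since $Z$ depends continuously on the digits, compactness yields $\inf_R\|Z\|>0$. As $p-2>-1$, it follows that $\Theta$ is integrable. Also, $\Theta$ and $V$ are almost surely positive.

\subsubsection{A second-order expansion}

Let $\psi(x):=p|x|^{p-1}\operatorname{sgn}x$, so that $\psi'(x)=p(p-1)|x|^{p-2}$.

\begin{lemma}\label{decoupling}There is $j_0$ such that for $j\ge j_0$, $t\in[0,1]$, and every $\fH$-valued function $g$ of $R_j$,
$$\big\|\bE_R[\psi'(Z_{j-1}+t\rho^{-j}e_j)e_jg]-\bE_R[\psi'(Z)\<e_j,g\>]\big\|_1\le Lb^{-\eps j}\max_R\|g\|.$$
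\end{lemma}

\begin{proof}
We may assume $\max_R\|g\|=1$. Fix $0<\delta<1\wedge(p-1)$. For real $u,v\ne0$,
$$|\psi'(u)-\psi'(v)|\le L|u-v|^\delta\big(|u|^{p-2-\delta}+|v|^{p-2-\delta}\big).$$
This follows from the mean value theorem if $2|u-v|\le|u|\vee|v|$, and by estimating each term otherwise. Since $p-2-\delta>-1$, H\"older's inequality yields $a>1$ such that
$$\|\psi'(x)\|_a\le L,\qquad\|\psi'(x)-\psi'(y)\|_a\le L\|x-y\|^\delta$$
for all $x,y\in\fH$ with norms between $\frac12\inf_R\|Z\|$ and $2\sup_R\|Z\|$.

Let $k:=\lfloor\gamma j/2\rfloor$. For large $j$, we may thus replace both arguments of $\psi'$ by $Z_k$, at a cost $L\rho^{-\delta k}$. What remains is
$$\sum_{r=0}^{b^k-1}\psi'(Z_k(r))\,\bE_R\big[\one_{\{R_k=r\}}(e_jg-\<e_j,g\>)\big],$$
where $Z_k(r)$ is the value of $Z_k$ on $\{R_k=r\}$. Each of these expectations lies in the second chaos. Its variance is at most $2\|\bE_R[\one_{\{R_k=r\}}e_j\otimes g]\|^2\le2|\Gamma_{jj}|_1\le Lb^{-2\gamma j}$. All $L^q$-norms with $q<\infty$ are equivalent on this chaos. By H\"older's inequality, the sum has $L^1$-norm at most $Lb^{k-\gamma j}\le Lb^{-\gamma j/2}$.
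\end{proof}

Apply Taylor's formula with integral remainder to $|Z_m|^p-|Z_{m-1}|^p$. Lemma \ref{decoupling} with $g=e_m$ and the bound $|D_{mm}|_1\le Lb^{-2\gamma m}$ give
$$\Big\|V_m-V_{m-1}-\rho^{-m}\bE_R[\psi(Z_{m-1})e_m]-\tfrac12\rho^{-2m}\bE_R[\psi'(Z)]\Big\|_1\le L\rho^{-2m}b^{-\eps m}.$$
Summing over $m>n\ge j_0$, we obtain
\begin{equation}\label{expansion}
\Big\|V-V_n-\rho^{-2n}\Theta-\sum_{m>n}\rho^{-m}\bE_R[\psi(Z_{m-1})e_m]\Big\|_1\le L\rho^{-2n}b^{-\eps n}.
\end{equation}
For $j_0\le j<m$, let $g:=b^{(m-j)/2}E_je_m$. Then $\|g\|\le L$, by \eqref{op2} applied to $F=b^j\one_{\{R_j=r\}}$, and $|\<e_j,g\>|_1\le Lb^{-2\gamma j}$ by \eqref{cov2}. Moreover,
$$\bE_R\big[(\psi(Z_j)-\psi(Z_{j-1}))e_m\big]=\rho^{-j}b^{-(m-j)/2}\int_0^1\bE_R[\psi'(Z_{j-1}+t\rho^{-j}e_j)e_jg]\,dt.$$
So Lemma \ref{decoupling} yields, for $j_0\le k<m$,
\begin{equation}\label{telescope}
\big\|\bE_R\big[(\psi(Z_{m-1})-\psi(Z_k))e_m\big]\big\|_1\le Lb^{-m/2}\sum_{j=k+1}^{m-1}\big(b^{1/2-\eps}/\rho\big)^j.
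\end{equation}

\begin{proof}[Proof of Theorem \ref{super} {\rm(a)}]
Here $\rho<\sqrt b$, and we may assume $\rho<b^{1/2-\eps}$. Take $k=j_0$. Since $\|E_ke_m\|\le Lb^{-m/2}$, \eqref{telescope} gives $\|\bE_R[\psi(Z_{m-1})e_m]\|_1\le L\rho^{-m}b^{-\eps m}$. By \eqref{expansion}, $\|\rho^{2n}(V-V_n)-\Theta\|_1\le Lb^{-\eps n}$, which is summable.
\end{proof}

\subsubsection{Stable convergence}

\begin{proof}[Proof of Theorem \ref{super} {\rm(b)} and {\rm(c)}]
Now $\rho\ge\sqrt b$ and $H>1/2$. By \eqref{expansion}, it suffices to show that
$$\xi_n:=b^{n/2}\sum_{m=1}^\infty\rho^{-m}\bE_R[\psi(Z_{n+m-1})e_{n+m}]\longrightarrow\Sigma N\qquad\text{stably.}$$
For a possibly random function $F$ of $R_k$, let $S_n(F):=b^{n/2}\sum_{m\ge1}\rho^{-m}\bE_R[Fe_{n+m}]$. By \eqref{telescope},
\begin{equation}\label{approx}
\|\xi_n-S_n(\psi(Z_k))\|_1\le Lb^{-\eps k}\qquad\text{for $n\ge k\ge j_0$.}
\end{equation}

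Let first $F$ be deterministic, with step function $f$. By \eqref{adjoint},
$$S_n(F)=b^{n(H-1/2)}\sum_{m=1}^\infty\lambda^{-m}B(T^{n-k}T^mf),$$
and by \eqref{op2} this series converges in $\fH$ uniformly in $n\ge k$. Apply Lemma \ref{periodic} (c) with $\ell=b^{n-k}$ to its partial sums, and note that $P-1$ has rank one. We find that $S_n(F)\to0$ weakly in $\fH$ and
$$\|S_n(F)\|\longrightarrow\cN(F):=b^{k(H-1/2)}\Big[\sum_{m=1}^\infty\lambda^{-m}T^mf\Big]_H,$$
where $[\,\cdot\,]_H$ is the seminorm in \eqref{seminorm}.

Thus the Gaussian vector $(S_n(\one_{\{R_k=r\}}))_{0\le r<b^k}$ has a convergent covariance matrix, and it is asymptotically uncorrelated with each element of $\fH$. It therefore converges stably to a Gaussian vector independent of $W$. By linearity, $S_n(F)\to\cN(F)N$ stably for every $W$-measurable random function $F$ of $R_k$.

For $k'\ge k\ge j_0$, Fatou's lemma and \eqref{approx} now give $\bE[\cN(\psi(Z_{k'})-\psi(Z_k))]\le Lb^{-\eps k}$. Since $\cN$ is a seminorm, the limit
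\begin{equation}\label{Sigma}
\Sigma:=\lim_{k\uparrow\infty}\cN(\psi(Z_k))
\end{equation}
exists almost surely and in $L^1$. By \eqref{approx}, $\xi_n\to\Sigma N$ stably.

It remains to prove $\Sigma>0$. We have $[Tf]_H=b^{1/2-H}[f]_H$, and $g:=\sum_{m\ge1}\lambda^{-m}T^mf$ satisfies $Tf=\lambda g-Tg$. Hence $[f]_H\le L[g]_H$. For $0<|l|\le b^k/2$ we have $|l|^{1-2H}\ge b^{k(1-2H)}$ and
$$|\widehat f(l)|\ge\tfrac2\pi\big|\bE_R[F\exp(-2\pi\mathrm ilR_kb^{-k})]\big|.$$
Parseval's identity gives $\var_R(F)\le L\cN(F)^2$, with $L$ independent of $k$. Therefore $\var_R(\psi(Z))\le L\Sigma^2$. Almost surely, $\bE_R[Z]=0$ and $\bE_R[|Z|^p]>0$, so $Z$ is not $\bP_R$-a.s.\ constant. As $\psi$ is injective, $\Sigma>0$.
\end{proof}

\subsection{Proof of Theorem \ref{ldp}}

We use Gaussian concentration: if $\Phi$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then $\bP(|\Phi-\bE[\Phi]|>x)\le2\exp(-x^2/(2\ell^2))$. The Cameron--Martin shift by $h\in\fH$ turns $G_n$ into $G_n+\cA_nh$, so Lipschitz constants are controlled by operator norms of $\cA_n$. Let
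\begin{equation}\label{vartheta}
\vartheta_n:=\|\cA_n\|_{\fH\to L^p(\bP_R)}.
\end{equation}
For $H<K$, this is a constant multiple of the quantity $\sigma_n$ in the concentration bound of \cite[Section 3.2]{SZ24}. By \eqref{Dn} and the comments after it, $\tau_n\to1$ in $L^q(\bP_R)$ for every finite $q$.

\begin{proof}[Proof of Theorem \ref{ldp} {\rm(a)}]
The argument follows the principle of one big jump for stretched exponential tails \cite{Nagaev}. Here $H<1/2$, $p>2$, and $\rho<b^{-H}$. Interpolating between \eqref{op1} and $\|e_j\|\le L$ gives
\begin{equation}\label{Ap}
\|A_j\|_{\fH\to L^p}\le Lb^{-jH}\qquad\text{whenever $H<1/2$ and $p=1/H$.}
\end{equation}
Hence $\vartheta_n\le Lb^{-nH}$. Testing $\cA_n$ on a value of $G_n$ that is attained on $\cG$ gives $\vartheta_n\ge b^{-nH}/L$ for large $n$. On the other hand, $\|\cA_n\|\le L\sum_{j\le n}\rho^{n-j}b^{-j/2}=o(\vartheta_n)$.

Consequently, if $\varphi$ is bounded and Lipschitz, then $\bE_R[\varphi(G_n)]$ tends to $\bE[\varphi(N)]$ superexponentially fast at the speed $\vartheta_n^{-2}$. Taking $\varphi(x)=(|x|\wedge M)^p$ with large $M$ shows that $\bP(\oV_n\le x)$ is superexponentially small for $x<1$.

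For the upper tail, fix $\delta>0$. The functional $\Phi:=|(|G_n|-M)^+|_p$ is $\vartheta_n$-Lipschitz, and $\bE[\Phi]\le\delta$ for all $n$ if $M$ is large. For suitable $M'$ we have
$$|x|^p\le(|x|\wedge M')^p+(1+\delta)\big((|x|-M)^+\big)^p.$$
So $c_p\oV_n\le c_p+\delta+(1+\delta)\Phi^p$ outside a superexponentially small event. Concentration of $\Phi$ and $\delta\downarrow0$ give $\limsup_n\vartheta_n^2\log\bP(\oV_n\ge x)\le-\cI(x)$ for $x>1$.

For the lower bound, take unit vectors $h_n$ with $|\cA_nh_n|_p=\vartheta_n$ and put $f_n:=\cA_nh_n/\vartheta_n$. Then $|f_n|_p=1$ and $|f_n|_1\to0$, so $|f_n|_{p-1}\to0$. Since
$$\big||u+v|^p-|u|^p-|v|^p\big|\le L\big(|u|^{p-1}|v|+|u||v|^{p-1}\big),$$
we get $\bE_R[|G_n+yf_n|^p]\to c_p+y^p$ in probability for $y\ge0$. Thus, after the shift by $yh_n/\vartheta_n$, the event $\{|\oV_n-1-y^p/c_p|<\delta\}$ has probability tending to one. By the Cameron--Martin formula, its original probability is at least $\exp(-(y^2/2+o(1))\vartheta_n^{-2})$. Finally, $y^2/2=\cI(1+y^p/c_p)$.
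\end{proof}

For part (b), put $\overline\cA_n:=\sqrt{t_n}\,\cA_n$. Fix an orthonormal basis $(h_k)$ of $\fH$, and let $P_M$ be the orthogonal projection onto the span of $h_1,\dots,h_M$.

\begin{lemma}\label{zeta}Let $H\le K<2H$. Then $\sup_n\|\overline\cA_n\|_{\fH\to L^p}<\infty$, and
$$\eps_M:=\limsup_n\|\overline\cA_n(1-P_M)\|_{\fH\to L^p}\longrightarrow0\qquad\text{as $M\uparrow\infty$.}$$
For each $h\in\fH$, the variables $\overline\cA_nh$ have uniformly integrable $p$-th powers and converge in law to a variable $\zeta(h)$, and $\zeta(h_*)\ne0$. Specifically,
$$\zeta(h)=\frac{\sqrt{t_1}}{s_1}\sum_{j\ge1}\rho^{-j}A_jh\quad(\lambda>1),\qquad\zeta(h)=\sqrt{1-\rho^2}\sum_{m\ge0}\lambda^mT^mJh\quad(\lambda<1),$$
under $\bP_R$ and Lebesgue measure, respectively. For $\lambda=1$, $\zeta(h)$ is centered normal with variance $(1-\rho^2)\sum_{l\in\bZ}\<J^*T^{|l|}Jh,h\>$.
\end{lemma}

\begin{proof}
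Let $\lambda>1$. Then $K-H<H\wedge(1-H)$, and $\|A_j\|_{\fH\to L^p}\le Lb^{-j(H\wedge(1-H))}$ by \eqref{op1} and \eqref{Ap}. So the finite-rank operators $\overline\cA_n$ converge in norm to $\zeta$, which is therefore compact. All claims follow.

If $\lambda\le1$, then $H>1/2$ and $p<2$. For $\lambda<1$, \eqref{J} gives $\overline\cA_n=\sqrt{1-\rho^2}\sum_{m<n}\lambda^mT^m\Pi_{n-m}J$. By \eqref{Pi} we again have convergence in norm.

For $\lambda=1$, the same formula holds with an additional factor $n^{-1/2}$. By \eqref{op3} and \eqref{J}, $\|J^*T^l\Pi_iJ\|\le Lb^{-l(H-1/2)}$. Together with \eqref{Pi}, this shows that $\overline\cA_n^*\overline\cA_n$ converges in norm, necessarily to a compact operator. This gives the two operator bounds, even into $L^2$, and hence uniform integrability. By \eqref{Pi}, deleting the projections $\Pi_{n-m}$ changes $\overline\cA_n$ by $O(n^{-1/2})$.

Now we use Gordin's theorem \cite{Gordin}: if $g\in L^2[0,1]$ has mean zero and $\sum_l\|T^{*l}g\|_{L^2}<\infty$, then $n^{-1/2}\sum_{m<n}T^mg$ is asymptotically normal with variance $\sum_{l\in\bZ}\int g\,T^{|l|}g$. It applies to $g=Jh$, because $J^*1=0$ and Lemma \ref{periodic} (b) gives $\|T^{*l}J\|=\|J^*T^l\|\le Lb^{-l(H-1/2)}$.
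\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp} {\rm(b)}]
Let $\Phi(h):=\bE[|N+\zeta(h)|^p]^{1/p}$. By Lemma \ref{zeta}, $\Phi$ is a pointwise limit of $L$-Lipschitz functions on $\fH$ and so is $L$-Lipschitz. Fix $M$, let $G_n^M:=(1-P_M)G_n$, and put $\Phi_n(h):=|G_n^M+\overline\cA_nh|_p$.

The variables $h_k$ are independent and standard normal. So $\xi^n:=(h_k/\sqrt{t_n})_{k\ge1}$ satisfies the large deviation principle in $\bR^\bN$ with speed $t_n$ and good rate function $\frac12\|\cdot\|_{\ell^2}^2$. Identifying $\ell^2$ with $\fH$, we have
$$(c_p\oV_n)^{1/p}=|G_n|_p=\Phi_n(P_M\xi^n).$$

Since $|\tau_n-\|G_n^M\||\le\sum_{k\le M}|\cA_nh_k|$, we have $\|G_n^M\|\to1$ in $L^p(\bP_R)$. Lemma \ref{zeta} then gives $\bE[\Phi_n(h)^p]\to\Phi(h)^p$ for each fixed $h$. As a Gaussian functional, $\Phi_n(h)$ has Lipschitz constant at most $(\eps_M+o(1))/\sqrt{t_n}$. By concentration, $\bE[\Phi_n(h)]\to\Phi(h)$ and
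$$\limsup_nt_n^{-1}\log\bP\big(|\Phi_n(h)-\Phi(h)|>\delta\big)\le-\delta^2/(2\eps_M^2).$$
Both $\Phi_n$ and $\Phi$ are $L$-Lipschitz in $h$. Covering the ball of radius $C$ in the range of $P_M$ by a finite net and letting $C\uparrow\infty$, we obtain
$$\limsup_nt_n^{-1}\log\bP\big(\big||G_n|_p-\Phi(P_M\xi^n)\big|>2\delta\big)\le-\delta^2/(2\eps_M^2).$$
Thus the variables $\Phi(P_M\xi^n)$ are exponentially good approximations of $|G_n|_p$. Moreover, the maps $\Phi\circ P_M$ are continuous on $\bR^\bN$, and they converge to $\Phi$ uniformly on the level sets of the rate function, because $|\Phi(P_Mh)-\Phi(h)|\le\eps_M\|h\|$. These are the hypotheses of the extended contraction principle \cite[Theorem 4.2.23]{DZ}. It gives the large deviation principle for $|G_n|_p$ with the good rate function $y\mapsto\inf\{\frac12\|h\|^2:\Phi(h)=y\}$, and hence the asserted one for $\oV_n$.

Finally, $\Phi\ge\Phi(0)=c_p^{1/p}$, the function $\Phi$ is Lipschitz, and $\Phi(yh_*)\to\infty$ as $y\uparrow\infty$. So $\cI$ is infinite on $(-\infty,1)$, and positive and finite on $(1,\infty)$.
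\end{proof}

\appendix
\section{Wiener integrals of periodic step functions}\label{app}

Let $\widehat f(x):=\int_0^1f(t)e^{-2\pi\mathrm ixt}\,dt$. For step functions $f$, the spectral representation of $W$ reads
\begin{equation}\label{spectral}
\|W(f)\|^2=C_H\int_\bR|\widehat f(x)|^2|x|^{1-2H}\,dx,\qquad C_H:=(2\pi)^{1-2H}\Gamma(2H+1)\sin(\pi H).
\end{equation}
Its periodic counterpart is the seminorm given by
\begin{equation}\label{seminorm}
[f]_H^2:=C_H\sum_{k\in\bZ\setminus\{0\}}|\widehat f(k)|^2|k|^{1-2H}.
\end{equation}

\begin{lemma}\label{periodic}Let $f$ be a step function on $[0,1]$, let $g:=f-\int f$, and let $g_\ell(t):=g(\{\ell t\})$ for $\ell\in\bN$.
\begin{enumerate}
\item For $\varphi\in C^1[0,1]$, we have $|\int f\varphi|\le L\|W(f)\|(\sup|\varphi|+\sup|\varphi'|)$. In particular, there is $h_\varphi\in\fH$ with $\<W(f),h_\varphi\>=\int f\varphi$ for all $f$.
\item We have $\|W(g_\ell)\|\le L\ell^{1/2-H}\|W(f)\|$.
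\item If $H>1/2$ and $\ell\uparrow\infty$, then $\ell^{H-1/2}W(g_\ell)$ tends weakly to zero in $\fH$, and its norm tends to $[f]_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $\varphi$ piecewise linearly to a Lipschitz function supported in $[-1,2]$. Since $|2H-1|<1$, its Fourier transform satisfies $\int|\widehat\varphi(x)|^2|x|^{2H-1}\,dx\le L(\sup|\varphi|+\sup|\varphi'|)^2$. Now use Parseval's identity, the Cauchy--Schwarz inequality, and \eqref{spectral}.

(b) By (a), $\|W(g)\|\le L\|W(f)\|$. By self-similarity, $\ell^HW(g_\ell)$ has the law of $\xi_0+\dots+\xi_{\ell-1}$ for the stationary sequence $\xi_u:=\int_u^{u+1}g(t-u)\,dW(t)$. For $u\ge2$,
$$\bE[\xi_0\xi_u]=H(2H-1)\int_0^1\!\!\int_0^1g(s)g(t)(u+t-s)^{2H-2}\,ds\,dt.$$
Since $\int g=0$, part (a) gives $|\int g\varphi|\le L\|W(g)\|\sup|\varphi'|$. Applying this in each variable yields $|\bE[\xi_0\xi_u]|\le Lu^{2H-4}\|W(g)\|^2$. These bounds are summable, so the variance of $\xi_0+\dots+\xi_{\ell-1}$ is at most $L\ell\|W(g)\|^2$.

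(c) The sequence $(\xi_u)$ has the spectral density $x\mapsto C_H\sum_{k\in\bZ}|\widehat g(x+k)|^2|x+k|^{1-2H}$. This function is continuous, because $|\widehat g(x)|=O(|x|\wedge|x|^{-1})$, and its value at zero is $[f]_H^2$. Fej\'er's theorem gives the convergence of the norms.

For fixed $t$, the derivative of $s\mapsto\bE[W(s)W(t)]$ has bounded variation on $[0,1]$, while the primitive of $g_\ell$ is $O(1/\ell)$. Hence $\<W(g_\ell),W(t)\>=O(1/\ell)$. Since the $W(t)$ span a dense subspace of $\fH$, weak convergence follows from (b).
\end{proof}

\end{document}
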